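\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,slashed,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\Dh}{C_0^\infty(\mathbb{R}^3,\mathbb{C}^4)}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\W}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\tm}{\langle\tau\rangle}
\newcommand{\zm}{\langle z\rangle}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\hF}{\hat{F}}
\newcommand{\sA}{\slashed{\mathcal{A}}}
\newcommand{\sB}{\slashed{B}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\sN}{\slashed{\nabla}}
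\newcommand{\sn}{\slashed{n}}
\newcommand{\sx}{\slashed{x}}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\essup}{ess\,sup}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asu}{Assumption}

\begin{document}

\title[Radial transport and scattering of the Dirac field]
{Gauge choice and radial transport:\\ a short proof of asymptotic
completeness\\ for the classical Dirac field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a classical Dirac field in an external, time-dependent,
long-range electromagnetic field. Herdegen proved that in suitable gauges the
wave operators, defined over a special Cauchy foliation and with unmodified
free dynamics, exist and are unitary. We give a short proof of this theorem,
under slightly weaker assumptions. The operator
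$x\cdot D+\frac32+i\ga\cdot x$ maps solutions of the Dirac equation to
solutions of the equation with opposite mass, with a source containing only
$x^aF_{ab}$. Charge conservation therefore gives the one propagation estimate
we need, and completeness follows from the Gauss theorem for a single
current. No squared Hamiltonian, spin connection or weighted energy
inequality is used.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

This article concerns one of the infrared questions of electrodynamics:
whether a charged field moving in a long-range electromagnetic field becomes
free at large times. In a Lorenz gauge it does not in general, and its
asymptote carries a logarithmic phase.\footnote{For the coupled Maxwell-Dirac
system see \cite{fst97,his24,cl24}, and for a related Dirac-wave system
\cite{bor26}. These works describe modified asymptotics of small solutions of
nonlinear systems, a problem different from the one treated here.} Herdegen
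has shown that the phase may be avoided in gauges in which $x\cdot\cA(x)$
decays in timelike directions. He constructed wave operators inside the
lightcone in \cite{her95}. In \cite{her20} he constructed them over a Cauchy
foliation of the whole spacetime and proved that they are unitary. Gauges of
this type are studied further in \cite{her21}.

Our aim is a simpler proof of the main theorem of \cite{her20} (Theorem 7
there), of which we know no proof besides the original one. The difficult part
is completeness. In \cite{her20} it is reduced to a weighted bound on the full
covariant gradient of the solution along the foliation. That bound is obtained
by squaring the kinetic part of the curvilinear Hamiltonian, computing the
spin connection and the other coefficients that appear, and integrating a
differential inequality for a weighted energy.

We replace this by two observations. First, if $(i\sD-1)\psi=0$ and
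$L=x\cdot D+\frac32+i\sx$, then
\[
 (i\sD+1)L\psi=x^aF_{ab}\ga^b\psi\,.
\]
The charge does not depend on the sign of the mass, so the norm of $L\psi$ is
bounded by a single integration.\footnote{The algebra behind this identity is
known. On solutions $L$ agrees with $-\frac12([\sx,\sD]+1)$, which for zero
potential is the angular Dirac operator, or the Scasimir element of
$\mathfrak{osp}(1|2)$; see \cite{abf96,dov17}. Multiplied by $\ga^5$, it is
the symmetry operator of the Killing-Yano form dual to $x$, and it is known to
remain a symmetry when $x^aF_{ab}=0$; see \cite{ms79,aeov08}. Commuting a
massive equation with its symmetries and integrating along rays is an idea
that goes back to Klainerman \cite{kla85}. Our contribution is the use of this
operator in the completeness problem.} Second, no other derivative of $\psi$
is needed if one estimates the \emph{scalar product} of $\psi$ with the free
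solution having the same data at a late time, instead of the norm of a Duhamel
integrand. The oscillation in this product is then removed by an integration
by parts along rays through the origin, which produces only $L$ and its free
version.\footnote{The correction term $Z$ used for this purpose is a covariant
relative of the operator $X$ of \cite{her20}; both are first-order
transformations of the Foldy-Wouthuysen type \cite{fw50}. The two easy parts
of the argument, the free asymptotics by stationary phase and the existence of
wave operators by Cook's method \cite{coo57} with a corrected ansatz, follow
the ideas of \cite{her20}. We include their proofs, so that no result of that
paper is used.}

Section \ref{evol} fixes the foliation and the propagators, and Section
\ref{free} gives the free asymptotics. The theorem is stated and proved in
Section \ref{scattering}. Section \ref{disc} compares the two proofs. The
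formulas for the coordinates are derived in Appendix \ref{spvar}.

\section{Dirac evolution over the special foliation}\label{evol}

The mass, $\hbar$ and $c$ are equal to one, the charge is absorbed in the
potential, and the signature is $(+,-,-,-)$. We write $\slashed{Y}=Y_a\ga^a$,
$\beta=\ga^0$, $\ov\psi=\psi^\dagger\beta$, and
\[
 D_a=\n_a+i\cA_a\,,\qquad [D_a,D_b]=iF_{ab}\,.
\]
With $\tm=(1+\tau^2)^{1/2}$ and $\zm=(1+|\z|^2)^{1/2}$, the coordinates of
\cite{her20} are
\begin{equation}\label{tauzed}
 x^0=\tau\zm\,,\qquad \x=\tm\z\,.
\end{equation}
The surfaces $\Sigma_\tau$ of constant $\tau$ are Cauchy surfaces. Components
in these coordinates carry a hat, so that $Y=\hat Y_\tau\n\tau+\hat Y_i\n z^i$,
and $\p_i=\p/\p z^i$. Denote
\[
 N=\Big(1+\frac{|\z|^2}{\tm^2}\Big)^{\frac12}\geq1\,,\qquad
 q=\frac{\zm^2}{\tau^2+\zm^2}\leq1\,.
\]
By Appendix \ref{spvar}, the future unit normal to $\Sigma_\tau$ is
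$n=N\n\tau$, the volume elements are $d\Sigma=\tm^3N\zm^{-1}d^3z$ and
$d^4x=N\,d\tau\,d\Sigma$, and
\begin{equation}\label{euler}
 x\cdot\n=\tau N^{-2}\p_\tau+q\,z^i\p_i\,,\qquad x^2=\tau^2-|\z|^2\,.
\end{equation}

Spinors and spacetime vectors will be measured by their Euclidean lengths in
the rest frame of $n$:
\[
 |\psi|^2=\ov\psi\sn\psi\,,\qquad |Y|^2=2(n\cdot Y)^2-Y\cdot Y\,.
\]
Evaluation in that frame gives $|\ov\phi\psi|\leq|\phi||\psi|$ and
$|\slashed Y\psi|\leq\sqrt2\,|Y||\psi|$. For an array of components, such as
$\hat Y_i$, the bars denote the ordinary Euclidean length of the array. The
inverse metric \eqref{metric} shows that
\begin{equation}\label{covec}
 |Y|\leq|\hat Y_\tau|+\tm^{-1}|\hat Y_i|_*\,,\qquad\text{where}\quad
 |\hat Y_i|_*=|\hat Y_i|+|z^i\hat Y_i|\,.
\end{equation}
The scalar product on $\Sigma_\tau$ is
$(\phi,\psi)_\tau=\int\ov\phi\sn\psi\,d\Sigma$, with the norm $\|\cdot\|_\tau$.
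The spinor boost
\[
 K(n)=\frac{1+\sn\beta}{\sqrt{2(1+n^0)}}
\]
is hermitian and satisfies $K^{-1}=\beta K\beta$, $K^2=\sn\beta$ and
$\sn K=K\beta$. Hence
\[
 T_\tau=\big(\tm^3N\zm^{-1}\big)^{-\frac12}K(n)
\]
maps $\Hc=L^2(\mR^3,d^3z;\mC^4)$ unitarily onto the space of spinors on
$\Sigma_\tau$. Note that $T_0=1$.

We call a spinor field \emph{regular} if, as a function of $\tau$, it is of
class $C^0(H^1)\cap C^1(L^2)$, and its support is bounded over bounded
intervals of $\tau$. For currents $j$ bilinear in regular fields the Gauss
theorem reads
\begin{equation}\label{gauss}
 \frac{d}{d\tau}\int_{\Sigma_\tau}n\cdot j\,d\Sigma
 =\int_{\Sigma_\tau}N\,\n\cdot j\,d\Sigma\,.
\end{equation}
From now on the potential is real and
\begin{equation}\label{reg}
 \hA_\mu\in C^0\big(\mR,W^{2,\infty}_{\mathrm{loc}}(\mR^3)\big)\,,
 \qquad \mu=\tau,1,2,3\,.
\end{equation}
For either sign we have
$\n_a(\ov\chi\ga^a\chi)=2\Ip\big(\ov\chi(i\sD\mp1)\chi\big)$. Thus every
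regular $\chi$ obeys the charge inequality
\begin{equation}\label{charge}
 \big|\|\chi\|_\tau-\|\chi\|_\si\big|
 \leq\int_\si^\tau\|N(i\sD\mp1)\chi\|_\rho\,d\rho\,,\qquad \si\leq\tau\,.
\end{equation}

We use the following standard fact \cite{dim82}: smooth, compactly supported
data on $\Sigma_\si$ determine a smooth solution of the free equation
$(i\sN-1)\phi=0$, supported in the causal future and past of the support of
the data. Cartesian derivatives of $\phi$ solve the same equation, so by
\eqref{charge} this evolution extends continuously to compactly supported data
in $H^2$. Multiplication by $\sA$ does not enlarge supports, and by
\eqref{reg} it is bounded on $H^2$ functions supported in a fixed ball.
Therefore the Dyson series solves
\begin{equation}\label{dirac}
 (i\sD-1)\psi=0
\end{equation}
for such data, in the class $C^0(H^2)\cap C^1(H^1)$ and with the same causal
property. By \eqref{charge} regular solutions are unique and have constant
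norm. The rule
\[
 U(\tau,\si)\,T_\si^{-1}\psi|_{\Sigma_\si}=T_\tau^{-1}\psi|_{\Sigma_\tau}
\]
thus defines a unitary propagator in $\Hc$, denoted $U_0$ when $\cA=0$. These
are the propagators of \cite{her20}, which are defined by the same equation
and the same substitution $T_\tau$.

\section{Evolution picture and free asymptotics}\label{free}

Following \cite{her20}, we put $\Phi(\tau)=e^{-i\tau\beta}$ and
\[
 U_\Phi(\tau,\si)=\Phi(\tau)^*U(\tau,\si)\Phi(\si)\,,\qquad
 U_{0\Phi}(\tau,\si)=\Phi(\tau)^*U_0(\tau,\si)\Phi(\si)\,.
\]
The substitution $\psi(x)\to\ga^5\psi(-x)$, $\cA(x)\to-\cA(-x)$ preserves
\eqref{dirac}. It sends $(\tau,\z)$ to $(-\tau,-\z)$, leaves $n$ and $N$
unchanged, and exchanges $\Phi(\tau)$ with $\Phi(-\tau)$. All our assumptions
will be invariant under it, so in the proofs we consider only
$\tau\to+\infty$, and take $\tau\geq1$.

Let $f\in\Dh$ with $\beta f=\ep f$, $\ep=\pm1$. Such functions span a dense
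subspace of $\Hc$. We associate with $f$ the outgoing wave
\begin{equation}\label{wave}
 u=\tau^{-\frac32}e^{-i\ep\tau}h(\z)\,,\qquad
 h=\zm^{\frac12}K(v)f\,,\qquad v=v(\z)=(\zm,\z)\,.
\end{equation}
Then $\slashed vh=\ep h$. Since $n\to v$ and $N\to1$ uniformly for bounded
$\z$, we have
\begin{equation}\label{uPhi}
 \lim_{\tau\to\infty}\|T_\tau^{-1}u-\Phi(\tau)f\|=0\,.
\end{equation}

\begin{pr}\label{UF0}
The strong limits $U_{0\Phi}(\pm\infty,0)$ of $U_{0\Phi}(\tau,0)$ exist and
are unitary. Their adjoints $U_{0\Phi}(0,\pm\infty)$ are the strong limits of
$U_{0\Phi}(0,\tau)$.
\end{pr}

\begin{proof}
With $f$ and $h$ as above, consider the free solution
\[
 \phi(x)=(2\pi)^{-\frac32}\int e^{-i\ep\,x\cdot v(\pv)}h(\pv)\,
 \frac{d^3p}{\langle p\rangle}\,,\qquad \phi_0=\phi|_{\Sigma_0}\,.
\]
Cutting off $\phi_0$ outside large balls and using causality, we see that
$T_\tau^{-1}\phi=U_0(\tau,0)\phi_0$. As
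$h^\dagger h=\langle p\rangle f^\dagger\slashed v\beta f
=\langle p\rangle^2f^\dagger f$, the Plancherel theorem gives
$\|\phi_0\|=\|f\|$. The Fourier transforms of the functions $\phi_0$ are all
the smooth, compactly supported spinors of positive ($\ep=1$) or negative
($\ep=-1$) energy. Hence these functions span a dense subspace.

The phase $\pv\mapsto v(\y)\cdot v(\pv)$ has the single critical point
$\pv=\y$. Its value there is $1$, and its Hessian is the metric of the unit
hyperboloid, whose volume element is $d^3p/\langle p\rangle$. The stationary
phase formula \cite[Sect.~7.7]{hor90} therefore gives
\[
 \phi(sv(\y))=s^{-\frac32}e^{-i\ep(s+\frac{3\pi}4)}h(\y)+O(s^{-\frac52})\,,
 \qquad s\to\infty\,,
\]
uniformly for bounded $\y$. For bounded $\z$ the point \eqref{tauzed} equals
$sv(\y)$ with $s=\tau+O(\tau^{-1})$ and $\y=\z+O(\tau^{-2})$. Thus
$\phi=e^{-3\pi i\ep/4}u+O(\tau^{-5/2})$, and by \eqref{uPhi}
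\[
 U_{0\Phi}(\tau,0)\phi_0\to e^{-3\pi i\ep/4}f
\]
in $L^2$ on every ball. The two sides have equal norms, so the convergence
holds in $\Hc$. The strong limit thus exists and is an isometry with dense
range. Finally, if unitary operators converge strongly to a unitary operator,
their adjoints converge strongly too.
\end{proof}

\section{Scattering}\label{scattering}

For $r>0$ let $r(\tau)=\langle r\rangle|\tau|+r\tm$. By Appendix \ref{spvar},
the causal future and past of the ball $|\z|\leq r$ in $\Sigma_0$ form the set
$|\z|\leq r(\tau)$. For a function $k(\tau,\z)$ and an array $k_i(\tau,\z)$ we
define the following functions of $\tau$:
\[
 \|k\|_r=\essup_{|\z|\leq r}|k|\,,\qquad
 \|k\|_{r,\tau}=\essup_{|\z|\leq r(\tau)}|k|\,,\qquad
 \|k_i\|^*_{r,\tau}=\|k_i\|_{r,\tau}+\|z^ik_i\|_{r,\tau}\,.
\]
These symbols are applied only to the electromagnetic quantities, never to
spinors.

\begin{asu}\label{asum0}
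The potential satisfies \eqref{reg} and
$\hA_i\in C^1(\mR,L^\infty_{\mathrm{loc}}(\mR^3))$. For every $r>0$ the
functions
\[
 \|\hA_\tau\|_r\,,\quad \tm^{-2}\|\hA_i\|_r^2\,,\quad
 \tm^{-2}\|\p_j\hA_i\|_r\,,\quad \tm^{-1}\|\p_\tau\hA_i\|_r
\]
belong to $L^1(\mR,d\tau)$.
\end{asu}

\begin{asu}\label{asum}
Assumption \ref{asum0} holds. Moreover, there is a nondecreasing function
$\xi$ on $[1,\infty)$, with $\xi(1)=1$ and $t^{-1/2}\xi(t)$ nonincreasing,
such that for every $r>0$ the functions
\begin{gather}
 \|\hA_\tau\|_{r,\tau}\,,\quad
 \frac{\big(\|\hA_i\|^*_{r,\tau}\big)^2}{\tm^2}\,,\quad
 \frac{\|z^j\p_j\hA_i\|^*_{r,\tau}}{\tm^2}\,,\quad
 \frac{\|\p_\tau\hA_i\|^*_{r,\tau}}{\tm}\,,\label{intA}\\
 \frac{\|\xi(\zm)\hA_i\|^*_{r,\tau}}{\tm\,\xi(\tm)}\label{intxi}
\end{gather}
belong to $L^1(\mR,d\tau)$, and
\begin{equation}\label{bF}
 \|\hF_{\tau i}\|^*_{r,\tau}+\tm^{-1}\|z^j\hF_{ji}\|_{r,\tau}
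 \leq\frac{C(r)}{\xi(\tm)}\,.
\end{equation}
\end{asu}

Each of these follows from the assumption with the same number in
\cite{her20}. Indeed, we have only dropped conditions (they are listed in
Section \ref{disc}), used $r\leq r(\tau)$, and replaced the bound
$\xi'(t)\leq\kappa\xi(t)/t$, $\kappa<\frac12$, by the monotonicity which it
implies.

We record a few consequences. Fix $r$ and denote
\[
 G=\{\tau\geq1,\ |\z|\leq r(\tau)\}\,,\qquad
 \al(\tau)=\|\hA_i\|^*_{r,\tau}\,,\qquad w(\tau)=\frac{\tm}{\xi(\tm)}\,.
\]
The letter $C$ stands for constants which may depend on $r$, the potential and
the initial data, but not on $\tau$ or $\si$. The set $G$ contains its own
causal future, and on $G$ we have (Appendix~\ref{spvar})
\begin{equation}\label{onG}
 \zm\leq C\tau\,,\qquad N\leq C\,,\qquad |x|\leq C\tau\,,\qquad
 |\n q|\leq C\tau^{-1}\,.
\end{equation}
The function $\tm^{-1/2}w(\tau)$ is nondecreasing and not smaller than $1$.
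Hence $w$ is nondecreasing and
\begin{equation}\label{w}
 \tau^{\frac12}\leq w(\tau)\,,\qquad
 \int_1^\tau\frac{d\rho}{\xi(\langle\rho\rangle)}
 \leq\frac{w(\tau)}{\tm^{1/2}}\int_1^\tau\frac{d\rho}{\rho^{1/2}}
 \leq2w(\tau)\,.
\end{equation}
Also,
\begin{equation}\label{zxi}
 \frac{\zm}{\tau}\leq C\,\frac{\xi(\zm)}{\xi(\tm)}\qquad\text{on }G\,.
\end{equation}
For $\zm\leq\tm$ this holds because $t/\xi(t)$ increases, and for $\zm\geq\tm$
it follows from \eqref{onG}.

Finally, $\tau^{-2}\al(\tau)$ is integrable on $[1,\infty)$ by \eqref{intA}
and the Schwarz inequality. If $k$ is $\hA_i$ or $z^i\hA_i$, then on $G$
\[
 \frac{k(\tau,\z)}{\tau}=-\int_\tau^\infty
 \Big(\frac{\p_\rho k(\rho,\z)}{\rho}-\frac{k(\rho,\z)}{\rho^2}\Big)d\rho\,.
\]
The path of integration stays in $G$, so the integrand has an integrable
majorant independent of $\z$. There is no term from infinity, because $k/\rho$
is square integrable. The same argument applies on $|\z|\leq r$, and we obtain
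\begin{equation}\label{vanish}
 \tau^{-1}\|\hA_i\|_r\to0\ \ \text{(Assumption \ref{asum0})}\,,\qquad
 \tau^{-1}\al(\tau)\to0\ \ \text{(Assumption \ref{asum})}\,.
\end{equation}

\begin{thm}[{cf.\ \cite[Thm.~7]{her20}}]\label{scat}
(i) Under Assumption \ref{asum0} there exist the limits
\begin{gather*}
 \W_\mp=\slim_{\tau\to\pm\infty}U(0,\tau)U_0(\tau,0)\,,\\
 \slim_{\tau\to\pm\infty}U_\Phi(0,\tau)=\W_\mp U_{0\Phi}(0,\pm\infty)\,.
\end{gather*}
(ii) Under Assumption \ref{asum} the wave operators $\W_\mp$ are unitary, and
\begin{gather*}
 \slim_{\tau\to\pm\infty}U_0(0,\tau)U(\tau,0)=\W_\mp^*\,,\\
 \slim_{\tau\to\pm\infty}U_\Phi(\tau,0)=U_{0\Phi}(\pm\infty,0)\W_\mp^*\,.
\end{gather*}
\end{thm}

\begin{proof}
We split the potential into its normal and tangential parts:
\begin{equation}\label{split}
 \cA=N^{-1}\hA_\tau\,n+B\,,\qquad B=\hA_i\n z^i\,,\qquad
 |B|\leq\tau^{-1}|\hA_i|_*\,.
\end{equation}

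(i) Take $f$ and $u$ as in \eqref{wave}, supported in $|\z|\leq r$. Since
$\slashed vh=\ep h$ and
$(\p_\tau^2+3\tau^{-1}\p_\tau+1)u=-\frac34\tau^{-2}u$, formulas \eqref{local}
and \eqref{box} give
\[
 \|(i\sN-1)u\|_\tau\leq C\tau^{-1}\,,\qquad
 \|(\Box+1)u\|_\tau\leq C\tau^{-2}\,.
\]
The field $\chi=\frac12(i\sN-\sB+1)u$ is regular, takes values in $H^2$, and
satisfies $\|\chi-u\|_\tau\to0$ by \eqref{vanish}. Multiplying out, we find
\[
 2(i\sD-1)\chi=-(\Box+1)u-2iB\cdot\n u-i(\sN\sB)u+B^2u
 -2N^{-1}\hA_\tau\sn\chi\,.
\]
Here $B\cdot\n u=g^{ij}\hA_i\p_ju$, with $g^{ij}=O(\tau^{-2})$. By
\eqref{local} the norm of the right-hand side is therefore at most
\[
 C\Big[\tau^{-2}\big(1+\|\hA_i\|_r^2+\|\p_j\hA_i\|_r\big)
 +\tau^{-1}\|\p_\tau\hA_i\|_r+\|\hA_\tau\|_r\Big]\,,
\]
which is integrable. Apply \eqref{charge} to the difference between $\chi$ and
the solution of \eqref{dirac} equal to $\chi$ on $\Sigma_\si$. This shows that
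$U(0,\tau)T_\tau^{-1}\chi$ satisfies the Cauchy criterion for $\tau\to\infty$.
By \eqref{uPhi} the same is true of $U(0,\tau)\Phi(\tau)f=U_\Phi(0,\tau)f$.
Thus $U_\Phi(0,\tau)$ converges strongly, and (i) follows from Proposition
\ref{UF0} and the identity
\begin{equation}\label{prod}
 U(0,\tau)U_0(\tau,0)=U_\Phi(0,\tau)U_{0\Phi}(\tau,0)\,.
\end{equation}

(ii) It suffices to prove that $U_0(0,\tau)U(\tau,0)$ converges strongly. The
limit is then an isometry equal to $\W_-^*$, so $\W_-$ is unitary, and the
last formula of the theorem follows from the adjoint of \eqref{prod}.

Let $\psi$ solve \eqref{dirac} with data $f\in\Dh$ on $\Sigma_0$, supported in
$|\z|\leq r$ and with $\|f\|=1$. As $\tau^{-2}\al(\tau)^2$ is integrable, there
are arbitrarily large $\si\geq1$ such that
\begin{equation}\label{good}
 \al(\si)\leq\si^{\frac12}\,.
\end{equation}
For such $\si$ let $\phi$ be the free solution equal to $\psi$ on
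$\Sigma_\si$. For $\tau\geq\si$ both fields are supported in $G$, and
\begin{equation}\label{cauchy}
 \|U_0(0,\tau)U(\tau,0)f-U_0(0,\si)U(\si,0)f\|^2
 =\|\psi-\phi\|_\tau^2=2-2\Rp(\phi,\psi)_\tau\,.
\end{equation}
We have to show that $(\phi,\psi)_\tau\to1$ as $\si\to\infty$, uniformly in
$\tau\geq\si$. Define
\begin{equation}\label{L}
 L=x\cdot D+\tfrac32+i\sx\,,\qquad L_0=x\cdot\n+\tfrac32+i\sx\,.
\end{equation}
Lemma \ref{scatlem} below states that
\begin{equation}\label{Lest}
 \|L\psi\|_\tau+\|L_0\phi\|_\tau\leq Cw(\tau)\,,\qquad \tau\geq\si\,.
\end{equation}

Consider the current
\[
 j^a=\ov\phi\,(\ga^a+x^aZ)\,\psi\,,\qquad Z=\frac{\sx\sB}{2\tau^2}\,.
\]
The field $Z\psi$ is regular, and $|Z|\leq C\tau^{-2}\al(\tau)$ on $G$, in the
operator norm. The two Dirac equations give
$\n_a(\ov\phi\ga^a\psi)=-i\ov\phi\sA\psi$. In the divergence of the second
part of $j$ we distribute $\n_ax^a=\frac32+1+\frac32$ among the three factors,
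and substitute
\[
 (x\cdot\n+\tfrac32)\ov\phi=\ov{L_0\phi}+i\ov\phi\sx\,,\qquad
 (x\cdot\n+\tfrac32)\psi=L\psi-i\sx\psi-i(x\cdot\cA)\psi\,.
\]
The result is
\begin{equation}\label{div}
 \n\cdot j=\ov{L_0\phi}\,Z\psi+\ov\phi\,ZL\psi+\ov\phi\,(R_1+R_2+R_3)\psi\,,
\end{equation}
with the matrix functions
\[
 R_1=i\big([\sx,Z]-\sB\big)\,,\qquad R_2=(x\cdot\n+1)Z\,,\qquad
 R_3=-iN^{-1}\hA_\tau\sn-i(x\cdot\cA)Z\,.
\]
We claim that $\int_{\Sigma_\tau}N|\n\cdot j|\,d\Sigma\leq m(\tau)$, where $m$
is integrable on $[1,\infty)$ and independent of $\si$. By \eqref{Lest} the
first two terms of \eqref{div} contribute at most
$C\al(\tau)/(\tau\xi(\tm))$, which is integrable by \eqref{intxi}. Since
$\phi$ and $\psi$ have norm one, it remains to bound the three matrices on $G$
by integrable functions of $\tau$.

For $R_1$ we use $[\sx,Z]=\tau^{-2}\big(x^2\sB-(x\cdot B)\sx\big)$. By
\eqref{euler} the leading term cancels:
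\[
 R_1=-i\tau^{-2}\big(|\z|^2\sB+q\,z^i\hA_i\,\sx\big)\,.
\]
As $q\leq\zm^2/\tau^2$, the bounds \eqref{onG} and \eqref{zxi} give
\[
 |R_1|\leq C\,\frac{\zm^2}{\tau^3}\,|\hA_i|_*
 \leq C\,\frac{\|\xi(\zm)\hA_i\|^*_{r,\tau}}{\tau\,\xi(\tm)}\,,
\]
which is integrable by \eqref{intxi}.

For $R_2$ we note that $(x\cdot\n+1)\n z^i=\n(x\cdot\n z^i)=\n(qz^i)$. Hence
the vector $Y=(x\cdot\n+1)B$ and the matrix $R_2$ are given by
\[
 Y=(x\cdot\n\hA_i)\n z^i+qB+z^i\hA_i\n q\,,\qquad
 R_2=(1-2N^{-2})Z+\frac{\sx\slashed Y}{2\tau^2}\,.
\]
Now \eqref{euler}, \eqref{covec} and \eqref{onG} give
\[
 |R_2|\leq C\Big[\tau^{-1}\|\p_\tau\hA_i\|^*_{r,\tau}
 +\tau^{-2}\|z^j\p_j\hA_i\|^*_{r,\tau}+\tau^{-2}\al(\tau)\Big]\,,
\]
which is integrable by \eqref{intA}.

For $R_3$ we have $|x\cdot\cA|\leq\tau|\hA_\tau|+\al(\tau)$ by \eqref{euler},
so
\[
 |R_3|\leq C\Big[\big(1+\tau^{-1}\al(\tau)\big)\|\hA_\tau\|_{r,\tau}
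 +\tau^{-2}\al(\tau)^2\Big]\,.
\]
This is integrable by \eqref{intA} and \eqref{vanish}, and the claim is
proved.

The flux of $j$ through $\Sigma_\tau$ differs from $(\phi,\psi)_\tau$ by at
most $C\al(\tau)/\tau$, and $(\phi,\psi)_\si=1$. The Gauss theorem
\eqref{gauss} therefore gives
\[
 |(\phi,\psi)_\tau-1|\leq C\sup_{\rho\geq\si}\frac{\al(\rho)}{\rho}
 +\int_\si^\infty m(\rho)\,d\rho\,,\qquad \tau\geq\si\,.
\]
By \eqref{vanish} the right-hand side tends to zero as $\si\to\infty$. In view
of \eqref{cauchy}, $U_0(0,\tau)U(\tau,0)f$ satisfies the Cauchy criterion.
The convergence extends to all $f\in\Hc$ by density.
\end{proof}

\begin{lem}\label{scatlem}
Let Assumption \ref{asum} hold, and let $\psi$ solve \eqref{dirac} with smooth
data on $\Sigma_0$, supported in $|\z|\leq r$. Let $\si\geq1$ satisfy
\eqref{good}, and let $\phi$ be the free solution equal to $\psi$ on
$\Sigma_\si$. Then \eqref{Lest} holds with a constant independent of $\si$.
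\end{lem}

\begin{proof}
The solution $\psi$ is of class $C^0(H^2)\cap C^1(H^1)$, and $\hA_i$ is $C^1$
in $\tau$, so the fields $D_i\psi=(\p_i+i\hA_i)\psi$ are regular. The Dirac
equation expresses $D_\tau\psi$ through $\psi$ and $D_i\psi$ with smooth
coefficients. Hence $D_\tau\psi$ and $L\psi$ are regular, as is $L_0\phi$. The
relation $[D_a,D_b]\psi=iF_{ab}\psi$ holds in the coordinates $(\tau,\z)$,
where it does not involve $\p_\tau\hA_\tau$, and therefore also in Cartesian
coordinates.

Using this relation, the identity $\sD\sx=4+2x\cdot D-\sx\sD$, and
$i\sD\psi=\psi$, we find
\begin{align*}
 i\sD\,(x\cdot D+\tfrac32)\psi
 &=(x\cdot D+\tfrac52)\psi+x^aF_{ab}\ga^b\psi\,,\\
 i\sD\,(i\sx\psi)&=-(4+2x\cdot D+i\sx)\psi\,.
\end{align*}
The sum of these equations is
\begin{equation}\label{key}
 (i\sD+1)L\psi=\slashed E\psi\,,\qquad E_b=x^aF_{ab}\,.
\end{equation}
By \eqref{euler} the components of $E$ are $\hat E_\tau=qz^j\hF_{j\tau}$ and
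$\hat E_i=\tau N^{-2}\hF_{\tau i}+qz^j\hF_{ji}$. Since $z^iz^j\hF_{ji}=0$, the
bounds \eqref{covec} and \eqref{bF} give $|E|\leq C/\xi(\tm)$ on $G$. Hence,
by \eqref{charge} and \eqref{w},
\[
 \|L\psi\|_\tau\leq\|L\psi\|_{\tau=1}
 +C\int_1^\tau\frac{d\rho}{\xi(\langle\rho\rangle)}\leq Cw(\tau)\,,
 \qquad\tau\geq1\,.
\]

For zero potential, \eqref{key} and \eqref{charge} show that
$\|L_0\phi\|_\tau$ is constant, so we may evaluate it on $\Sigma_\si$. There
$\phi-\psi$ vanishes, so $\n_a(\phi-\psi)=n_a\eta$ for some spinor $\eta$. The
difference of the two Dirac equations gives $i\sn\eta=-\sA\psi$, that is
$\eta=i\sn\sA\psi$. Thus on $\Sigma_\si$
\[
 L_0\phi-L\psi=i\big[(x\cdot n)\sn\sA-x\cdot\cA\big]\psi
 =i\big[(x\cdot n)\sn\sB-x\cdot B\big]\psi\,,
\]
where the normal part of $\cA$ has cancelled. The norm of this field is at
most $C\al(\si)$, and $\al(\si)\leq w(\si)$ by \eqref{good} and \eqref{w}.
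Therefore $\|L_0\phi\|_\tau\leq Cw(\si)\leq Cw(\tau)$ for $\tau\geq\si$.
\end{proof}

\section{Discussion}\label{disc}

We close with three comments:
\begin{itemize}
\item[(i)] what has been removed from the proof;
\item[(ii)] what has been removed from the assumptions;
\item[(iii)] how the result applies to the fields met in scattering.
\end{itemize}

In \cite{her20} the Duhamel integrand contains the derivative of $\psi$ in the
direction of $B$. This direction is arbitrary, so the whole tangential
gradient has to be bounded. That is the task of Lemma 8 there, with the
formula for the square of the kinetic operator and much of Appendix D behind
it. In \eqref{div} one derivative falls on $\psi$ and the other on $\phi$, and
both are of the form \eqref{L}. They are controlled by the exact equation
\eqref{key}, whose source contains no derivative of $\psi$, so no Gronwall
argument is required. The matrix $K$ is never differentiated with respect to
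$\tau$, and the Hamiltonian is never written down. The weight $\xi(\zm)$ enters
only through the pointwise bound on $R_1$, which measures how far $\Sigma_\tau$
departs from the hyperboloid $x^2=\tau^2$.

Several conditions of \cite{her20} were not used. These are the bounds on the
growth of $\hA_\mu$ for $|\z|\to\infty$ at fixed $\tau$, the bound on
$\|\hF_{ij}\|_{r,\tau}$, and the integrability of
$\tm^{-2}\|\p_i\hA_j\|_{r,\tau}$ and $\tm^{-2}\|z^j\p_i\hA_j\|_{r,\tau}$,
apart from the local version in Assumption \ref{asum0}. Neither the smoothness
of $\xi$ nor the bound on $\xi''$ is needed, and the endpoint $\xi(t)=t^{1/2}$
is allowed.

Finally, Theorem 9 of \cite{her20} shows that the fields produced by currents
with homogeneous asymptotes have a gauge satisfying Assumption 2 of that
paper, and hence our Assumption \ref{asum}. This is a separate statement on
the decay of solutions of the wave equation, which we have neither used nor
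reproved. It combines with Theorem \ref{scat} without change.

\appendix

\section{Special variables}\label{spvar}

The surface $\Sigma_\tau$ is the graph $x^0=\tau(1+|\x|^2/\tm^2)^{1/2}$. Its
slope is bounded by $|\tau|/\tm<1$, so it is a spacelike Cauchy surface.
Differentiation of \eqref{tauzed} gives
\[
 \p_\tau x=\Big(\zm,\frac{\tau\z}{\tm}\Big)\,,\qquad
 \p_ix=\Big(\frac{\tau z^i}{\zm},\tm\mathbf e_i\Big)\,,
\]
with $\mathbf e_i$ the standard basis of $\mR^3$. Since
$\tm^2N^2=\tau^2+\zm^2$, one checks componentwise that
$x=\tau N^{-2}\p_\tau x+qz^i\p_ix$, which is the first formula in
\eqref{euler}. The second is immediate from \eqref{tauzed}. The metric has the
components $g_{\tau\tau}=N^2$, $g_{\tau i}=0$ and
$g_{ij}=\tau^2\zm^{-2}z^iz^j-\tm^2\delta_{ij}$. The last matrix has the
eigenvalue $-1/q$ in the direction of $\z$, and $-\tm^2$ in the two
orthogonal directions. This gives $n=N^{-1}\p_\tau x=N\n\tau$, the volume
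elements stated in Section \ref{evol}, and
\begin{equation}\label{metric}
 g^{\tau\tau}=N^{-2}\,,\qquad g^{\tau i}=0\,,\qquad
 g^{ij}=-\tm^{-2}\big(\delta^{ij}+(1-q)z^iz^j\big)\,.
\end{equation}
As $|Y|^2=N^{-2}\hat Y_\tau^2-g^{ij}\hat Y_i\hat Y_j$, the bound \eqref{covec}
follows.

Put $|\tau|=\sinh T$, $|\z|=\sinh R$ and $r=\sinh R_0$. Then
$|\x|-|x^0|=\sinh(R-T)$. Thus the set $|\x|\leq|x^0|+r$ is given by
$|\z|\leq\sinh(T+R_0)=r(\tau)$. This proves the causal statements of Section
\ref{scattering} and the first two bounds in \eqref{onG}. The third follows
from $n\cdot x=\tau/N$, which gives $|x|^2\leq\tau^2+|\z|^2$. The fourth
follows from \eqref{covec} and
\[
 \p_\tau q=-\frac{2q(1-q)}{\tau}\,,\qquad
 \p_iq=\frac{2q(1-q)z^i}{\zm^2}\,.
\]

Finally, let $\z$ be bounded and $\tau\geq1$. Then $n$ stays in a compact set,
so our pointwise norms are uniformly equivalent to the fixed Euclidean ones.
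The quantities $N$, $n$, $\tau^2g^{ij}$ and $\tau\n z^i=\tau g^{ij}\p_jx$ are
smooth functions of $(\tau^{-2},\z)$ up to $\tau^{-2}=0$, where $N=1$ and
$n=v$. Using $\n=\n\tau\,\p_\tau+\n z^i\,\p_i$, we obtain
\begin{equation}\label{local}
 \n\tau=v+O(\tau^{-2})\,,\qquad \n z^i=O(\tau^{-1})\,,\qquad
 \n\n z^i=O(\tau^{-2})\,.
\end{equation}
For the same reason
\begin{equation}\label{box}
 \Box=\frac{1}{N^2\tm^3}\,\p_\tau\,\tm^3\p_\tau
 +\frac{\zm}{N^2}\,\p_i\,\frac{N^2}{\zm}\,g^{ij}\p_j
 =\p_\tau^2+\frac3\tau\,\p_\tau+\frac{Q}{\tau^2}\,,
\end{equation}
where $Q$ is a second-order operator in $\p_\tau$, $\p_i$ with bounded
coefficients.

\end{document}
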